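# Learning contracts against an agent with few actions: the exact minimax exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal repeatedly posts a contract to an unknown agent with $n$ hidden actions and observes one of $m$ outcomes. For all fixed $m\ge3$ and $n\ge4m-2$, we prove that the minimax regret is $\widetilde\Theta(T^{(3m-4)/(4m-4)})$ and the sample complexity is $\widetilde\Theta(\varepsilon^{-4+4/m})$. We also show that no learner has sample complexity polynomial in $n$, $m$ and $1/\varepsilon$. If payments never exceed $1$, four actions already force $e^{\Omega(m)}$ samples. If exploration may pay up to $4\sqrt m$, then $2^{O(n)}m^2\varepsilon^{-4}$ samples suffice, and the exponential dependence on $n$ is necessary.

## 1. Problem and results

There are $m$ outcomes with known rewards $r\in[0,1]^m$. An *instance* consists of at most $n$ unknown actions. Action $a$ has an outcome law $F_a$ and a cost $c_a\in[0,1]$, and some action has cost $0$. For a payment vector $t$, put
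$$L_a(t)=F_a\cdot t-c_a,\qquad U(t)=\max_aL_a(t).$$
The agent maximizes $L_a(t)$, breaking ties in the principal's favor and then by index. Let $F(t)$ be the law of the chosen action. The principal's profit is $u(t)=F(t)\cdot(r-t)$, and $\mathrm{OPT}=\max_{t\in[0,1]^m}u(t)$.

In each round the learner posts a contract $t\ge0$ and sees only an outcome drawn from $F(t)$. We study two worst-case quantities.

- $R(n,m,T)$ is the minimax value of $T\cdot\mathrm{OPT}-\mathbb E\sum_{i\le T}u(t_i)$, with all $t_i\in[0,1]^m$.
- $N_H(n,m,\varepsilon)$, for $1\le H\le\infty$, is the number of rounds needed to output, with probability at least $2/3$, a contract in $[0,1]^m$ of profit at least $\mathrm{OPT}-\varepsilon$. Payments during exploration are at most $H$.

### Best previous results

The problem goes back to Ho, Slivkins and Vaughan [1]. With no bound on $n$, Zhu et al. [2] proved regret $\widetilde O(\sqrt m\,T^{1-1/(2m+1)})$. Ai, Simchi-Levi and Zhong [3] recently obtained the sharp rate $\widetilde\Theta(T^{m/(m+1)})$. The lower bounds in both papers use a number of actions that grows with $T$. Zhu et al. left open whether polynomial sample complexity is possible when there are few actions.

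For that setting, Bacchiocchi, Castiglioni, Marchesi and Gatti [4] proved regret $\widetilde O(m^nT^{4/5})$, and sample complexity polynomial in $m$ for constant $n$. Their algorithm explores outside the unit cube, with payments up to $m$.

Regret $\widetilde O(\sqrt T)$ is known for linear contracts with fixed $n$ [5], and for a fixed agent with two actions whose laws are known [6]. Polynomial sample complexity is known under stochastic dominance and concavity assumptions [7].

Thus, for general fixed $n$ and $m$, the best known regret exponent was $\min\{4/5,\,m/(m+1)\}$. I know of no earlier lower bound above $\sqrt T$ in this setting.

### New results

Let
$$\alpha(\kappa)=\frac{3\kappa-4}{4\kappa-4}=\frac34-\frac1{4(\kappa-1)}.$$

**Theorem 1 (the exponent).** Fix $n,m\ge2$. Implied constants may depend on both.

(a) With $\kappa=\min(n,m)$,
$$R(n,m,T)=O(T^{\alpha(\kappa)}\log^mT),\qquad N_1(n,m,\varepsilon)=\widetilde O(\varepsilon^{-4+4/\kappa}).$$

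(b) For every integer $\nu$ with $3\le\nu\le m$ and $n\ge4\nu-2$,
$$R(n,m,T)=\Omega(T^{\alpha(\nu)}),\qquad N_\infty(n,m,\varepsilon)=\Omega(\varepsilon^{-4+4/\nu}).$$

For $m\ge3$ and $n\ge4m-2$, these bounds match up to logarithms.

| Outcomes $m$ | 3 | 4 | 5 | $\to\infty$ |
|---|---|---|---|---|
| Previous upper exponent | 3/4 | 4/5 | 4/5 | 4/5 |
| Exact exponent | 5/8 | 2/3 | 11/16 | 3/4 |

**Theorem 2 (no polynomial learner).** For all integers $k\ge1$ and all $H\ge1$:

(a) $N_H(4,\,2k+1,\,1/20)\ge\frac23e^{k/(200H^2)}-1$.

(b) $N_\infty(4k+4,\,2k+1,\,1/(20k))\ge\frac23e^{k/32}-1$.

**Theorem 3 (single-exponential dependence on $n$).** With an absolute implied constant,
$$N_{4\sqrt m}(n,m,\varepsilon)\le2^{O(n)}m^2\varepsilon^{-4}\qquad(0<\varepsilon<1).$$

Theorem 2(a) answers the question of Zhu et al. negatively in their own model, where $H=1$. In particular, the algorithm of [4] has to leave the cube. For four actions and $\varepsilon=1/20$, polynomial learning is possible with $H=4\sqrt m$ and impossible with $H=o(\sqrt{m/\log m})$. Theorem 3 replaces the $m^n$ dependence of [4] by $2^{O(n)}m^2$, and Theorem 2(b) rules out $2^{o(n)}\operatorname{poly}(m,1/\varepsilon)$.

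Two limitations remain. For $n<4m-2$, Theorem 1 determines the exponent only as $3/4-\Theta(1/n)$. Also, I make no claim of computational efficiency.

## 2. Contracts as tests

Saig, Einav and Talgam-Cohen [8] give a correspondence between cost-robust contracts and composite hypothesis tests. A contract $t\in[0,H]^m$ defines a test $t/H$, and
$$(F_a-F_b)\cdot t=H(1-\mathrm{FP}-\mathrm{FN}),\tag{1}$$
where FP and FN are its error probabilities for null $F_b$ and alternative $F_a$. So a contract withstands uncertainty in costs to the extent that it separates the desired law from all its rivals.

In [8] the laws are known. The idea appears with unknown laws in the proof of Theorem 2(a). More loosely, three parts of our argument can be described in terms of tests.

- A cost-robust contract that beats the learner's estimate supplies a test separating that estimate from *all* near-best responses. Lemma 5 measures how much information this forces the agent to reveal.
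- A costlier action stays hidden until the learner posts a good test for it. If its law is a mixture of rival laws, no test separates it from them, so it can stay hidden even under unlimited payments. The lower bounds use these two facts.
- Weak random tests, multiplied by a budget of order $\sqrt m$, can imitate every bounded contract. This gives Theorem 3.

**Notation.** Norms are Euclidean unless marked. Adding a constant to all payments does not change the chosen action, so we work modulo constants, as in [3]. Put $d=m-1$ and
$$E=\Big\{x\in\mathbb R^m:\sum_jx_j=0\Big\},\qquad Q=\{x\in E:x_i-x_j\le1\ \ \forall i,j\}.$$
For $x\in Q$, let $t(x)=x-(\min_jx_j)\mathbf 1\in[0,1]^m$. Then $F(t(x))=F(x)$. Adding the incentive constraints at two points gives
$$(F(x')-F(x))\cdot(x'-x)\ge0.\tag{2}$$

Call $a$ a *$\tau$-best response* at $z$ if $L_a(z)\ge U(z)-\tau$. These are the actions that become best responses when their cost is lowered by $\tau$. The next lemma produces cost-robust contracts by the standard perturbation toward $r$ [9, 2].

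**Lemma 4.** For $0<\gamma\le1$ there is $z_0\in Q$ with the following property. If $z\in Q$ and $\|z-z_0\|\le\gamma^2$, then every $\tau$-best response $a$ at $z$ satisfies
$$F_a\cdot(r-t(z))\ge\mathrm{OPT}-5\gamma-\tau/\gamma.$$

*Proof.* Let $t^*$ be optimal, with chosen action $a^*$. Put $s=(1-\gamma)t^*+\gamma r$, and let $z_0$ be the projection of $s$ onto $E$.

The function $L_a-L_{a^*}$ is at least $-\tau-2\gamma^2$ at $s$ and at most $0$ at $t^*$. Subtracting gives
$$F_a\cdot(r-t^*)\ge\mathrm{OPT}-2\gamma-\tau/\gamma.$$
Multiplying by $1-\gamma$ gives $F_a\cdot(r-s)\ge\mathrm{OPT}-3\gamma-\tau/\gamma$. Finally, $t(z)\le t(z_0)+2\gamma^2\mathbf 1\le s+2\gamma^2\mathbf 1$. ∎

## 3. Proof of Theorem 1(a)

In Sections 3 and 4, the positive constants $c,C$ depend only on $n,m$. We use the standard fact that $k$ affine functions on $E$ have $O(k^d)$ sign patterns. The overall plan, online regression combined with inverse-gap weighting, follows [10, 11].

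### 3.1 A robust improvement is statistically visible

**Lemma 5.** Let $K\subset E$ be an origin-symmetric convex body with $z+K\subset Q$. Let $g\in\mathbb R^m$, $e\in[-1,1]^m$, $\Delta>0$ and $0<\gamma\le1$. Suppose every $\gamma\Delta$-best response $a$ at $z$ satisfies $(F_a-g)\cdot e\ge\Delta$. Then
$$I:=\mathbb E_{x\sim\mathrm{Unif}(z+K)}\|F(x)-g\|^2\ \ge\ c\,\Delta^2\gamma^{2-4/\kappa}.$$

*Proof.* **Step 1: $I$ controls the slopes near $z$.** Fix $x\in z+K/4$. Let $A=\max_{y\in K}(F(x)-g)\cdot y$, attained at $y_0$. For $x'\in x+y_0/2+K/4\subset z+K$, inequality (2) and the symmetry of $K$ give
$$(F(x')-g)\cdot(x'-x)\ge(F(x)-g)\cdot(x'-x)\ge A/4.$$
These points form a $4^{-d}$ fraction of $z+K$, and $Q$ is bounded. Hence, for a constant $C_1$,
$$|(F(x)-g)\cdot y|\le C_1\sqrt I\qquad(x\in z+K/4,\ y\in K).\tag{3}$$

**Step 2: the test $e$ succeeds near $z$.** Put
$$w=\min\{1/4,\ \gamma\Delta/(2C_1\sqrt I)\},$$
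with $w=1/4$ if $I=0$. Let $a$ be chosen at $x\in z+wK$, and let $b$ be chosen at $z$. By (3),
$$L_b(z)-L_a(z)\le(F_b-F_a)\cdot(z-x)\le2wC_1\sqrt I\le\gamma\Delta.$$
So $a$ is a $\gamma\Delta$-best response at $z$. Therefore, throughout $z+wK$,
$$(F(x)-g)\cdot e\ge\Delta.\tag{4}$$

**Step 3: it succeeds on a larger set.** Let
$$Z=\{y\in E:(F_a-F_b)\cdot y=0\text{ for all }a,b\}.$$
This subspace has codimension at most $\kappa-1$ in $E$. Let $\bar e$ be the projection of $e$ onto $E$. If $\bar e\in Z$, then (4) holds everywhere, so $I\ge\Delta^2/m$ and we are done.

Otherwise $W=Z+\mathbb R\bar e$ has dimension $j\ge d-\kappa+2$. Put $W_+=Z+\mathbb R_{\ge0}\bar e$. Moving along $Z$ does not change the chosen action. By (2), moving in direction $\bar e$ cannot decrease $F(x)\cdot e$. So (4) holds on $z+wK+W_+$.

Take a maximal set $Y\subset W_+\cap(K/2)$ whose points are more than $2w$ apart in the norm with unit ball $K$. The sets $y+2w(K\cap W)$, for $y\in Y$, cover $W_+\cap(K/2)$. Comparing $j$-dimensional volumes gives $|Y|\ge\frac12(4w)^{-j}$.

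The sets $z+y+wK$ are disjoint, lie in $z+K$, and satisfy (4). Thus
$$I\ge|Y|\,w^d\Delta^2/m\ge c\,w^{\kappa-2}\Delta^2.$$
If $w=1/4$, this proves the lemma. Otherwise, substituting for $w$ gives $I^{\kappa/2}\ge c\,\gamma^{\kappa-2}\Delta^\kappa$, which also proves it. ∎

### 3.2 The exploration distribution

Call $g:Q\to[0,1]^m$ *simple* if it is constant on each open cell of some arrangement of at most $J$ hyperplanes. The constant $J=J(n,m)$ is fixed in Lemma 7.

**Lemma 6.** For every simple $g$ and $0<\varepsilon<1/2$, there is a distribution $p$ on $Q$, with density at most $C\varepsilon^{-3d}$, such that every instance satisfies
$$\mathrm{OPT}-\mathbb E_p\,u(t(x))\le C\varepsilon+C\,\varepsilon^{-3+4/\kappa}\log^d(1/\varepsilon)\,\mathcal E,$$
where $\mathcal E=\mathbb E_p\|F(x)-g(x)\|^2$.

*Proof.* **A cover.** Take the hyperplanes of $g$ that meet $Q$, and add all hyperplanes $x_i-x_j=0$ and $x_i-x_j=1$ with $i\ne j$. Write them as $\ell_i=0$, where each $\ell_i$ is affine on $E$ with unit gradient. The estimated profit
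$$\hat u(x)=g(x)\cdot(r-t(x))$$
is affine on each open cell in $Q$, and $|\hat u|\le m$.

Call $z\in Q$ *deep* if $|\ell_i(z)|\ge c_0\varepsilon^2$ for all $i$. For a small enough constant $c_0$, every point of $Q$ is within $\varepsilon^2$ of a deep point. Indeed, the ball of radius $\varepsilon^2$ about it meets $Q$ in volume at least $c\varepsilon^{2d}$, while the non-deep points of that ball have volume at most $Cc_0\varepsilon^{2d}$.

For deep $z$, let $s_i$ be the sign of $\ell_i(z)$, and choose integers $k_i$ with $2^{k_i}\le|\ell_i(z)|<2^{k_i+1}$. Define
$$P(z)=\{x\in E:2^{k_i-1}\le s_i\ell_i(x)\le2^{k_i+2}\ \ \forall i\},$$
$$K(z)=\{y\in E:|\nabla\ell_i\cdot y|\le|\ell_i(z)|/2\ \ \forall i\}.$$
The set $z+K(z)$ is a scaled Macbeath region of the cell of $z$. From the definitions, $P(z)$ lies in that cell, $K(z)$ contains a ball of radius $c_0\varepsilon^2/2$, and
$$z+K(z)\subset P(z)\subset z+6K(z).\tag{5}$$

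The set $P(z)$ is determined by the position of $z$ relative to $O(\log(1/\varepsilon))$ hyperplanes $\ell_i=\pm2^k$. So the family $\mathcal P$ of all these sets has size $O(\log^d(1/\varepsilon))$.

**The distribution.** Let $\hat u_{\max}$ be the maximum of $\hat u$ on $\bigcup\mathcal P$, and put $\Gamma_P=\max_P(\hat u_{\max}-\hat u)$. Take a member of $\mathcal P$ containing a maximizer, and shrink it toward that maximizer by the factor $\varepsilon$. Call the result $P_0$. On $P_0$ we have $\hat u_{\max}-\hat u\le2m\varepsilon$.

Let $p$ give weight
$$\frac1{|\mathcal P|}\cdot\frac{\varepsilon}{\varepsilon+\Gamma_P}$$
to $\mathrm{Unif}(P)$ for each $P\in\mathcal P$, and the remaining weight to $\mathrm{Unif}(P_0)$. All these sets have volume at least $c\varepsilon^{3d}$, which gives the density bound. Moreover,
$$\mathbb E_p[\hat u_{\max}-\hat u(x)]\le(2m+1)\varepsilon,\qquad \mathbb E_p[\hat u(x)-u(t(x))]\le\sqrt{m\mathcal E}\le\varepsilon+m\mathcal E/\varepsilon.$$
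Since $3-4/\kappa\ge1$, it remains to bound $\mathrm{OPT}-\hat u_{\max}$. We may assume this is at least $15\varepsilon$.

**An overlooked contract.** Apply Lemma 4 with $\gamma=\varepsilon$, and take a deep $z$ within $\varepsilon^2$ of $z_0$. Put
$$e=r-t(z),\qquad \Delta=(\mathrm{OPT}-\hat u(z))/3\ge5\varepsilon.$$
Every $\varepsilon\Delta$-best response $a$ at $z$ satisfies
$$(F_a-g(z))\cdot e\ge3\Delta-5\varepsilon-\Delta\ge\Delta.$$
So Lemma 5 applies on $z+K(z)$, where $g$ is constant.

The affine function $\hat u_{\max}-\hat u$ is nonnegative on $z+K(z)$ and at most $3\Delta$ at its center. By symmetry and (5), $\Gamma_{P(z)}\le21\Delta$. Also by (5), $z+K(z)$ has at least a $6^{-d}$ fraction of the volume of $P(z)$. Therefore
$$\mathcal E\ge\frac{c\,\varepsilon}{|\mathcal P|\Delta}\cdot\Delta^2\varepsilon^{2-4/\kappa}=\frac{c\,\Delta\,\varepsilon^{3-4/\kappa}}{|\mathcal P|}.$$
As $\mathrm{OPT}-\hat u_{\max}\le3\Delta$, the lemma follows. ∎

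### 3.3 Simple predictors

Write $F^M$ for the response map of instance $M$. An average of many response maps need not be simple, so we use the median of a few. Sparse majority votes play a similar role in [12].

**Lemma 7.** For a suitable $J(n,m)$, every finitely supported distribution $\mu$ on instances admits a simple $g$ with
$$\|g(x)-f\|^2\le4\,\mathbb E_{M\sim\mu}\|F^M(x)-f\|^2\qquad\text{for all }x\in Q,\ f\in\mathbb R^m.$$

*Proof.* Consider the sets $\{M:F^M_j(x)\ge\theta\}$ and $\{M:F^M_j(x)\le\theta\}$, indexed by $x$, $j$ and $\theta$.

For any $k$ instances, the actions chosen at $x$ are determined by the signs of $O(kn^2)$ affine functions, namely $L_a(x)-L_b(x)$ and $(F_a-F_b)\cdot(r-x)$. So our sets cut out only $O(k^{d+1})$ subsets of these instances. Their VC dimension is therefore bounded in terms of $n,m$.

By the Vapnik–Chervonenkis theorem [13], there is a multiset $M_1,\dots,M_k$, of size bounded in terms of the VC dimension, whose empirical measure is within $1/4$ of $\mu$ on all these sets. Let $g_j(x)$ be the lower median of $F_j^{M_1}(x),\dots,F_j^{M_k}(x)$. Then $g$ is simple with $J=O(kn^2)$.

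Each of the events $F^M_j(x)\ge g_j(x)$ and $F^M_j(x)\le g_j(x)$ has $\mu$-probability at least $1/4$. On one of them, $|F_j^M(x)-f_j|\ge|g_j(x)-f_j|$. Square, take expectations and sum over $j$. ∎

### 3.4 The algorithm

Assume $T$ is large. Set $\varepsilon=T^{-\kappa/(4\kappa-4)}$ and $\xi=\varepsilon^{3d}/T$. Take a finite set $\mathcal M$ of instances, with $\log|\mathcal M|=O(\log T)$, that approximates every instance to within $\xi$ in each cost and, in $\ell_1$, in each law.

In round $i$:

1. Set $\mu_i(M)\propto\exp\big(-\frac1{16}\sum_{h<i}\|F^M(x_h)-X_h\|^2\big)$ on $\mathcal M$.
2. Obtain $g_i$ from $\mu_i$ by Lemma 7, and $p_i$ from $g_i$ by Lemma 6.
3. Draw $x_i\sim p_i$, post $t(x_i)$, and record the outcome as a unit vector $X_i$.

**Approximation error.** Let $M'\in\mathcal M$ approximate the true instance. If the truth chooses $a$ at $x$ and $M'$ chooses $b$, then $|L_a(x)-L_b(x)|\le4\xi$ and
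$$\|F(x)-F^{M'}(x)\|^2\le2\|F_a-F_b\|^2+2\xi^2.$$
When $F_a\ne F_b$, such points have volume at most $C\xi/\|F_a-F_b\|$. Summing over pairs gives $\int_Q\|F-F^{M'}\|^2\le C\xi$. By the density bound,
$$\mathbb E_{p_i}\|F-F^{M'}\|^2\le C/T.\tag{6}$$

**Estimation error.** Put
$$\delta_i(M)=\|F^M(x_i)-F(x_i)\|,\qquad Z_i(M)=\|F^M(x_i)-X_i\|^2-\|F(x_i)-X_i\|^2.$$
Given the past and $x_i$, the mean of $Z_i$ is $\delta_i^2$. Also $|Z_i|\le2$ and $Z_i^2\le8\delta_i^2$.

Let $S_i=\sum_M\exp(-\frac1{16}\sum_{h\le i}Z_h(M))$. Since $e^{-y}\le1-y+y^2$ for $|y|\le1$,
$$\mathbb E\log(S_i/S_{i-1})\le-\tfrac1{32}\,\mathbb E\,\mathbb E_{M\sim\mu_i}\delta_i(M)^2.$$
We have $S_0=|\mathcal M|$. Keeping only the term $M'$ and using (6) gives $\mathbb E\log S_T\ge-C$. Telescoping and applying Lemma 7 with $f=F(x_i)$ yields
$$\sum_{i\le T}\mathbb E\|g_i(x_i)-F(x_i)\|^2=O(\log T).$$

**Regret.** By Lemma 6, the regret is at most
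$$C\varepsilon T+C\varepsilon^{-3+4/\kappa}\log^mT=O(T^{\alpha(\kappa)}\log^mT).$$
For the sample bound, output a uniformly random posted contract and apply Markov's inequality. ∎

## 4. Proof of Theorem 1(b)

We hide a profitable action in a region of width $w$. The learner can find it either by searching many candidate regions or by detecting very small tilts in the other actions' laws. The parameters make these two methods equally expensive.

**Coordinates.** Put $k=\nu-1$. Outcome $0$ has reward $0$, and outcomes $1,\dots,k$ have reward $1$. Any further outcomes never occur. For a contract $t\ge0$, write
$$y=\frac1k\sum_{j=1}^kt_j-t_0,\qquad x_j=t_j-t_0-y\quad(1\le j\le k),$$
so that $\sum_jx_j=0$. Let $G_q=(1-q,q/k,\dots,q/k)$ and $h_j=\mathbf e_j-G_1$. Then $G_q\cdot t=t_0+qy$ and $h_j\cdot t=x_j$.

For small $\Delta>0$, put $w=\Delta^{2/\nu}$ and $\sigma=\Delta^2/w$. Since $\nu\ge3$, we have $\sigma=o(\Delta)$.

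Choose a set $V\subset\{v\in\mathbb R^k:\sum_jv_j=0,\ \|v\|_\infty\le1/32\}$ with pairwise $\ell_\infty$ distances above $kw$ and $|V|\ge cw^{-(\nu-2)}$. Define
$$\psi_v(x)=\max_j(x_j-v_j)\ge0,\qquad S_v=\{t:\psi_v(x)\le w\}.$$
On $S_v$, each $x_j-v_j$ lies in $[-(k-1)w,w]$. Hence the sets $S_v$ are disjoint.

**Instances.** Instance $v$ has the following $4k+2=4\nu-2$ actions, where $1\le j\le k$.

| Action | Law | Agent's utility minus $t_0$ |
|---|---|---|
| null | $G_0$ | $0$ |
| $\mathsf A'_j$ | $G_{1/4-\sigma}+\sigma h_j$ | $\frac y4-\frac1{32}+\sigma(x_j+\frac3{16}-y)$ |
| $\mathsf A_j$ | $G_{1/4}+\sigma h_j$ | $\frac y4-\frac1{32}+\sigma(x_j-v_j)$ |
| $\mathsf B_j$ | $G_{1/2}+\sigma h_j$ | $\frac y2-\frac3{32}+\sigma(x_j-v_j)$ |
| $\mathsf B'_j$ | $G_{1/2+\Delta}+\sigma h_j$ | $\frac y2-\frac3{32}+\Delta(y-\frac14-2\Delta)+\sigma(x_j-v_j)$ |
| $\star$ | $G_{1/2+\Delta}$ | $\frac y2-\frac3{32}+\Delta(y-\frac14-\Delta)$ |

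The costs are the negatives of the constant terms in the last column. For small $\Delta$ they lie in $[0,1]$, and every non-null law gives probability at least $c$ to each of the $\nu$ outcomes. The law of $\star$ is the uniform mixture of the laws of the $\mathsf B'_j$.

**Responses.** Since $|\psi_v(x)-\max_jx_j|\le1/32$, comparing rows gives the following.

- If $y\le1/8$, the agent chooses null or some $\mathsf A'_j$. This choice does not depend on $v$.
- If $1/8<y<1/4$, the agent chooses some $\mathsf A_j$ or $\mathsf A'_j$.
- If $1/4\le y<1/4+2\Delta$, the agent chooses some $\mathsf B_j$ or $\star$.
- If $y\ge1/4+2\Delta$, the agent chooses some $\mathsf B'_j$ or $\star$.

At $y=1/4$ and $y=1/4+2\Delta$ we used tie-breaking in the principal's favor. The utility of $\star$ minus that of the best $\mathsf B'_j$ is $\Delta^2-\sigma\psi_v(x)$. So $\star$ is chosen only on $S_v$.

**Profits.** The first three rows have expected reward at most $1/4$. If $\mathsf B_j$ or $\mathsf B'_j$ is chosen, then $x_j\ge v_j\ge-1/32$. The profit is then at most, respectively,
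$$\tfrac12\cdot\tfrac34+\sigma\qquad\text{or}\qquad(\tfrac12+\Delta)(\tfrac34-2\Delta)+\sigma.$$
Thus $u\le3/8+\sigma$ outside $S_v$.

The contract with $t_0=0$, $x=v$ and $y=1/4+\Delta$ lies in the unit cube and makes $\star$ a best response. Therefore
$$\mathrm{OPT}\ge(\tfrac12+\Delta)(\tfrac34-\Delta)=\tfrac38+\tfrac\Delta4-\Delta^2.$$
For small $\Delta$, every contract outside $S_v$ loses more than $\Delta/8$.

**Information.** Define a reference response $G(t)$ as follows. It is $G_0$ wherever null is chosen. Elsewhere it is $G_{1/4}$, $G_{1/2}$ or $G_{1/2+\Delta}$, according as $y<1/4$, $1/4\le y<1/4+2\Delta$, or $y\ge1/4+2\Delta$.

This map does not depend on $v$. Bounding KL divergence by $\chi^2$ divergence gives, for every $t\ge0$,
$$\mathrm{KL}(G(t)\,\|\,F^v(t))\le C(\sigma^2+\Delta^2\mathbf 1[t\in S_v]).$$

Let $\mathbb P$ and $\mathbb P_v$ be the laws of a $T$-round interaction with the reference and with instance $v$. The chain rule and the disjointness of the $S_v$ give
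$$\frac1{|V|}\sum_v\mathrm{KL}(\mathbb P\|\mathbb P_v)\le CT\Big(\sigma^2+\frac{\Delta^2}{|V|}\Big)\le CT\Delta^{4-4/\nu}.$$

Suppose $T\le c\Delta^{-4+4/\nu}$ with $c$ small. By Pinsker's inequality, the average total variation distance is at most $1/10$. So the learner's output, or the contract posted in any given round, lies in $S_v$ with average $\mathbb P_v$-probability at most $1/|V|+1/10\le1/5$.

Taking $\Delta=8\varepsilon$ proves the sample bound. The average regret is at least $T\Delta/10$, and taking $\Delta$ to be a small multiple of $T^{-\nu/(4\nu-4)}$ proves the regret bound. ∎

## 5. Proof of Theorem 2

Outcome $0$ has reward $0$. The $2k$ outcomes $(j,\pm)$ have reward $1$. Let $G_q$ put mass $1-q$ on outcome $0$ and spread $q$ uniformly over the rest. Define $y$ by $G_q\cdot t=t_0+qy$. Put
$$h_j=(\mathbf e_{j+}-\mathbf e_{j-})/2,\qquad x_j=h_j\cdot t,\qquad h_v=\frac1k\sum_jv_jh_j,$$
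where $v$ is uniform in $\{\pm1\}^k$. For fixed $t$ with $x\ne0$ and $\theta>0$, Hoeffding's inequality gives
$$\Pr_v[h_v\cdot t\ge\theta]\le\exp\big(-k\theta^2/(2\|x\|_\infty^2)\big).\tag{7}$$

In both constructions, only one action $\star$ depends on $v$, and every $\varepsilon$-optimal contract induces it. Suppose each fixed permitted contract makes $\star$ a best response with probability at most $\pi$.

Run the learner with $\star$ deleted. Its $N$ queries and its output are then independent of $v$. The real run can be coupled to agree with this one unless $\star$ is a best response at one of these $N+1$ contracts. The success probability is therefore at most $(N+1)\pi$, so
$$N\ge\frac2{3\pi}-1.\tag{8}$$

**(a)** The actions, written as (law, cost), are
$$(G_0,0),\qquad(G_{1/2},0),\qquad(G_1,\tfrac14),\qquad\star=(G_1+h_v,\tfrac3{10}).$$
The third is chosen only if $y\ge1/2$. So the profit is at most $1/2$ unless $\star$ is chosen.

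Paying $2/5$ on the outcomes $(j,v_j)$ and nothing elsewhere gives the four actions utilities $0,\frac1{10},-\frac1{20},\frac1{10}$. Hence $\mathrm{OPT}\ge3/5$.

For $\star$ to be a best response, we need $h_v\cdot t\ge1/20$. By (1), this says that $t/H$ tests $\star$ against $G_1$ with total error at most $1-1/(20H)$. Since $\|x\|_\infty\le H/2$, inequality (7) gives $\pi=e^{-k/(200H^2)}$. Apply (8).

**(b)** Put $\sigma=1/(2k)$. Include $(G_0,0)$. For each $(q,b)\in\{(\frac12,0),(1,\frac14)\}$, include the family
$$(G_q,b),\qquad(G_q\pm\sigma h_j,\ b+\sigma/4)\quad(1\le j\le k).$$
Finally, include $\star=(G_1+\sigma h_v,\ \frac14+\frac\sigma{16})$. There are $4k+4$ actions.

The best utility in family $(q,b)$ is
$$t_0+qy-b+\sigma(\|x\|_\infty-\tfrac14)_+.$$
So an action of the second family is chosen only if $y\ge1/2$, and its expected payment is then at least $y$. Again the profit is at most $1/2$ unless $\star$ is chosen.

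The contract $t_0=0$, $t_{j\pm}=\frac12-\frac{3\sigma}8\pm\frac{v_j}4$ lies in the unit cube. It makes $\star$ a best response, with utility $\frac14-\frac{3\sigma}{16}$. Its profit is $\frac12+\frac1{16k}$.

Comparing with the second family, $\star$ is a best response only if $x\ne0$ and
$$h_v\cdot t\ge\tfrac1{16}+(\|x\|_\infty-\tfrac14)_+\ge\|x\|_\infty/4.$$
By (7), we may take $\pi=e^{-k/32}$, however large the payments are. Apply (8). ∎

## 6. Proof of Theorem 3

**Random tests imitate all contracts.** We use the following bound [14, Theorem 4.6.1]. A $k\times n'$ matrix with independent, centered, isotropic rows of bounded subgaussian norm has least singular value at least $\sqrt k-C(\sqrt{n'}+s)$, with probability at least $1-2e^{-s^2}$.

Draw $k=C'n$ independent uniform vectors $\xi_i\in\{\pm1\}^m$, for a large absolute constant $C'$. Apply the bound to their projections onto $W=\operatorname{span}\{F_a\}$. With probability at least $0.9$,
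$$\max_i|\xi_i\cdot f|\ge\|f\|/2\qquad\text{for all }f\in W.$$
Assume this event. Put $B=2\sqrt m$ and $D=\operatorname{conv}\{\pm B\xi_i\}$. For $t\in[0,1]^m$ and $f\in W$,
$$\max_{s\in D}f\cdot s\ge\sqrt m\,\|f\|\ge f\cdot t.$$
By separation, the projection of $t$ onto $W$ lies in the projection of $D$. Hence there is $t'\in D$ with
$$L_a(t')=L_a(t)\quad\text{for every }a.\tag{9}$$
We can sample from $F(s)$ for any $s\in D$ by posting $s+B\mathbf 1\in[0,4\sqrt m]^m$.

**Probes.** Let $a$ be the action chosen at $s\in D$. Since $U(0)=0$,
$$U(s)=\int_0^1F(\lambda s)\cdot s\,d\lambda,\qquad L_a(s')=U(s)+F(s)\cdot(s'-s).$$
Estimate the integral to within $\delta/2$ by sampling $\lambda$ uniformly. Estimate $F(s)$ to within $\delta/(4B)$ in $\ell_1$ by its empirical distribution.

This *probe* takes $O(B^2(m+\log(1/\rho))/\delta^2)$ rounds. With probability at least $1-\rho$, it returns an affine function within $\delta$ of $L_a$ throughout $[-B,B]^m$. Assume for now that all probes are accurate.

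**Learning $U$.** We check vertices of estimated response regions, as in [4], but only inside $D$. Keep a list of affine functions, starting with a probe at $0$, and let $\widehat U$ be their maximum.

Parametrize $D$ by the simplex of weights on its $2k$ generators. For each listed function, the weights at which it attains $\widehat U$ form a polytope. Probe at all vertices of these polytopes. If some result is at uniform distance more than $2\delta$ on $[-B,B]^m$ from every listed function, add one such result and repeat. Otherwise stop.

Listed functions come from distinct actions, so there are at most $n$ of them. (Abort if the list grows longer.) Each polytope is defined by at most $n+2k$ inequalities, so it has at most $2^{n+2k}$ vertices. There are thus $2^{O(n)}$ probes in total. With a suitable $\rho=2^{-O(n)}$, all are accurate with probability at least $0.9$.

At termination, $U\le\widehat U+3\delta$ at every vertex. On each polytope $U-\widehat U$ is convex, so this bound holds on all of $D$. For $t\in[0,1]^m$, equation (9) now gives
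$$\widehat U(t)-\delta\le U(t)=U(t')\le\widehat U(t')+3\delta\le\widehat U(t)+5\delta.$$

**Choosing a contract.** Put $t^\gamma=(1-\gamma)t+\gamma r$ and $\Phi(t)=(U(t^\gamma)-U(t))/\gamma$. Since $F(\cdot)$ is a subgradient of $U$,
$$u(t)\le\Phi(t)\le u(t^\gamma)/(1-\gamma).$$
Replacing $U$ by $\widehat U$ changes $\Phi$ by at most $10\delta/\gamma$ on the cube. Let $\hat t$ maximize this estimate over the cube, and output $\hat t^{\,\gamma}$. Then
$$u(\hat t^{\,\gamma})\ge\mathrm{OPT}-\gamma-20\delta/\gamma.$$
Take $\gamma=\varepsilon/2$ and $\delta=\varepsilon^2/80$. The output is $\varepsilon$-optimal with probability at least $0.8$, and the number of rounds is $2^{O(n)}m^2\varepsilon^{-4}$. ∎
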